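\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Om}{\Omega}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\mb}{\bar{\boldsymbol{m}}}
\newcommand{\e}{\boldsymbol{e}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bW}{\boldsymbol{W}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\Ekg}{\mathcal{E}_{\kappa,\gamma}}
\newcommand{\Fkg}{\mathcal{F}_{\kappa,\gamma}}
\newcommand{\Oax}{O(3,\e_3)}

\begin{document}

\title[A short proof of symmetry and uniqueness]{A short proof of symmetry and uniqueness for minimizers of a Dirichlet energy with a boundary penalization}
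\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Fratta, Monteil and Slastikov studied $\Sph^2$-valued minimizers of a Dirichlet energy with competing anisotropies in a domain and on its boundary. They proved that minimizers are smooth, range in a half-meridian, and are unique up to symmetry. We give a short proof of this result, in every dimension and for all values of the parameters. Two arbitrary minimizers are merged into one scalar angle, and a single identity shows that this angle minimizes a semilinear problem and determines both maps. Neither the regularity theory of harmonic maps nor the vectorial Euler--Lagrange system is used.
\end{abstract}

\maketitle

\section{Introduction}

In a thin ferromagnetic film, the direction of magnetization favored at the edge can differ from the one favored in the interior. A similar competition takes place in a layer of nematic liquid crystal with weak anchoring. Di Fratta, Monteil and Slastikov \cite{DMS} analyzed a model for both situations and described its ground states. We refer to their paper for the physical background.

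The model is a perturbation of the harmonic map problem into $\Sph^2$. Minimizing harmonic maps need not be unique, and in dimension $N\geqslant3$ they need not be continuous. The main result of \cite{DMS} is that, apart from the obvious symmetries, neither phenomenon occurs here. In this note we derive that result from the inequality $|\nabla|\bW||\leqslant|\nabla\bW|$ and the linear theory of the Laplacian.

\subsection{The model}
Throughout, $\Om\subset\RR^N$, $N\geqslant1$, is a smooth bounded connected open set with outer normal $\n$, and $\kappa,\gamma\in[0,+\infty)$. We split $\m\in H^1(\Om,\Sph^2)$ as $\m=(\m_\perp,m_3)\in\RR^2\times\RR$, so that $|\m_\perp|=|\m\times\e_3|$. For $\gamma>0$ the energy is
\begin{equation}\label{eq:E}
\Ekg(\m)\coloneqq\int_\Om|\nabla\m|^2+\kappa^2\int_\Om m_3^2+\frac1{\gamma^2}\int_{\partial\Om}|\m_\perp|^2 .
\end{equation}
The value $\gamma=0$ stands for the Dirichlet problem. In that case boundary integrals are omitted, here and below, and the energy is $+\infty$ unless the trace of $\m$ is the constant $\e_3$ or the constant $-\e_3$. Minimizers, by which we always mean global minimizers, exist by the direct method. The energy is invariant under the group
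\[
\Oax\coloneqq\{\sigma\in O(3):\sigma(\e_3)=\pm\e_3\}.
\]

To treat the two boundary conditions together, we set
\[
X_\gamma\coloneqq H^1(\Om),\quad \Om_\gamma\coloneqq\overline\Om\quad\text{if }\gamma>0,
\qquad\qquad
X_0\coloneqq H^1_0(\Om),\quad \Om_0\coloneqq\Om .
\]
The energy of a phase $\psi\in X_\gamma$ is
\begin{equation}\label{eq:F}
\Fkg(\psi)\coloneqq\Ekg(\sin\psi,0,\cos\psi)
=\int_\Om|\nabla\psi|^2+\kappa^2\int_\Om\cos^2\psi+\frac1{\gamma^2}\int_{\partial\Om}\sin^2\psi .
\end{equation}
A \emph{minimizing phase} is a minimizer of $\Fkg$ over the whole of $X_\gamma$ whose values lie in $[0,\frac\pi2]$.

\subsection{Contributions of the present work}
Our purpose is to give a new proof of the following statement. It combines the structure theorem and the uniqueness theorem of \cite{DMS} (Theorems~2 and~3 there; we use the numbering of the arXiv version).

\begin{theorem}\label{thm:main}
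For all $\kappa,\gamma\in[0,+\infty)$ there is exactly one minimizing phase $\varphi=\varphi_{\kappa,\gamma}$, and the following assertions hold.
\begin{enumerate}[i)]
\item $\varphi\in\mathcal C^\infty(\overline\Om)$, and either $\varphi\equiv0$, or $\gamma>0$ and $\varphi\equiv\frac\pi2$, or $0<\varphi<\frac\pi2$ in $\Om_\gamma$.
\item The minimizers of $\Ekg$ are precisely the maps $\sigma\circ(\sin\varphi,0,\cos\varphi)$ with $\sigma\in\Oax$.
\end{enumerate}
In particular, every minimizer of $\Ekg$ belongs to $\mathcal C^\infty(\overline\Om,\Sph^2)$, and any two minimizers differ by an element of $\Oax$.
\end{theorem}

The only earlier proof we know is that of \cite{DMS}. It has four stages. First, a minimizer is folded into an octant, so that the Schoen--Uhlenbeck theory \cite{SU} gives interior regularity. Second, reflections and the maximum principle confine it to a meridian. Third, its phase is studied up to the boundary. Fourth, uniqueness is obtained from two Hardy-type decompositions of the energy, one for $\gamma=0$ and one for $\gamma>0$, with a separate argument for constant minimizers.

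We keep only the third stage, which is scalar and is proved in Lemma~\ref{lem:phase}. The other three are replaced by one identity. Given two minimizers $\m$ and $\mb$, known only to be in $H^1$, we consider the angle $\varphi$ defined by
\[
\cos^2\varphi=\tfrac12\bigl(m_3^2+\bar m_3^2\bigr).
\]
Both penalizations are affine in $m_3^2$. As a result, the mean energy of $\m$ and $\mb$ equals $\Fkg(\varphi)$ plus two nonnegative terms, see \eqref{eq:key}. Hence $\varphi$ is a minimizing phase, and the vanishing of the two terms expresses both $\m$ and $\mb$ through $\varphi$. This gives regularity, the range and uniqueness at once.

The ingredients of this argument are classical. Proving uniqueness by taking the quadratic mean of two minimizers goes back at least to Benguria, Brezis and Lieb \cite[Lemma~4]{BBL}; see also \cite{DS,BK} and \cite[Theorem~7.8]{LL}. It is closely related to the Brezis--Oswald theorem \cite{BO}, and it is developed in \cite{BFMST} for positive critical points, including systems and nonlinear boundary conditions. For sphere-valued maps with Dirichlet data in a closed hemisphere, uniqueness up to isometries is due to Sandier and Shafrir \cite{SS}. Ignat, Nguyen, Slastikov and Zarnescu \cite{INSZ} reproved it by a Hardy decomposition, without regularity theory, and they also use the replacement of a block of components by its modulus. What we add is to take the modulus and the quadratic mean in a single operation, before anything is known about regularity or signs.

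The three remaining theorems of \cite{DMS} follow quickly from Theorem~\ref{thm:main}, and we include them for completeness. The first concerns constant minimizers. Let
\[
\lambda_\gamma\coloneqq\inf_{\substack{v\in X_\gamma\\ \int_\Om v^2=1}}\Bigl\{\int_\Om|\nabla v|^2+\frac1{\gamma^2}\int_{\partial\Om}v^2\Bigr\},
\qquad
\mu_\kappa\coloneqq\inf_{\substack{v\in H^1(\Om)\\ \int_{\partial\Om}v^2=1}}\Bigl\{\int_\Om|\nabla v|^2+\kappa^2\int_\Om v^2\Bigr\}.
\]
The Poincar\'e--Friedrichs and trace inequalities say that $\lambda_\gamma>0$, and that $\mu_\kappa>0$ when $\kappa>0$. So the next statement is \cite[Theorem~1]{DMS} with the optimal thresholds.

\begin{theorem}\label{thm:const}
We have $\varphi_{\kappa,\gamma}\equiv0$ if and only if $\kappa^2\leqslant\lambda_\gamma$. For $\gamma>0$, we have $\varphi_{\kappa,\gamma}\equiv\frac\pi2$ if and only if $\gamma^{-2}\leqslant\mu_\kappa$.
\end{theorem}

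The other two are the comparison principle and radial symmetry \cite[Theorems~4 and~5]{DMS}.

\begin{theorem}\label{thm:comp}
Let $0\leqslant\kappa_1\leqslant\kappa_2$ and $0\leqslant\gamma_1\leqslant\gamma_2$ with $(\kappa_1,\gamma_1)\neq(\kappa_2,\gamma_2)$, and let $\varphi_i\coloneqq\varphi_{\kappa_i,\gamma_i}$. Then $\varphi_1<\varphi_2$ in $\Om_{\gamma_2}$, unless $\varphi_1=\varphi_2\equiv0$ or $\varphi_1=\varphi_2\equiv\frac\pi2$.
\end{theorem}

\begin{theorem}\label{thm:ball}
Let $\Om$ be the ball of radius $R$ about the origin. Then $\varphi_{\kappa,\gamma}(x)=\frac12u(|x|)$, where $u:[0,R]\to[0,\pi]$ is smooth and non-increasing, and
\begin{equation}\label{eq:ode}
u''+\frac{N-1}{r}\,u'+\kappa^2\sin u=0\quad\text{in }(0,R),\qquad u'(0)=0 .
\end{equation}
Moreover, $u(R)=0$ if $\gamma=0$, and $u'(R)+\gamma^{-2}\sin u(R)=0$ if $\gamma>0$.
\end{theorem}

Like the theorems of \cite{DMS}, all these statements are about minimizers. The Hardy decomposition also gives uniqueness of critical points with positive components \cite[Remark~4.1]{DMS}, which we do not address.

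\subsection{Outline}
Section~\ref{sec:phase} treats the scalar problem, and Section~\ref{sec:main} proves Theorem~\ref{thm:main}. These two sections do not depend on the later ones. Theorems~\ref{thm:const}, \ref{thm:comp} and~\ref{thm:ball} are deduced in Sections~\ref{sec:const}, \ref{sec:comp} and~\ref{sec:ball}.

\section{Regularity and range of minimizing phases}\label{sec:phase}

We use freely that composition with a Lipschitz function preserves $H^1$ and commutes with the trace, and that $|\nabla|\bW||\leqslant|\nabla\bW|$ a.e.\ for $\bW\in H^1(\Om,\RR^d)$. Beyond this, we need three textbook facts. In the first two, $k\geqslant1$ is an integer.
\begin{enumerate}[(A)]
\item If $u\in H^k(\Om)\cap L^\infty(\Om)$, then $\sin u\in H^k(\Om)$ \cite[Chapter~13, Proposition~3.9]{Taylor}.
\item Let $f\in H^{k-1}(\Om)$ and $g\in H^k(\Om)$. If $u\in H^1(\Om)$ is a weak solution of $-\Delta u=f$ with either $u=0$ or $\partial_{\n}u=g$ on $\partial\Om$, then $u\in H^{k+1}(\Om)$ \cite[Chapter~5, \S1 and \S7]{Taylor}.
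\item Let $w\in\mathcal C^2(\overline\Om)$ satisfy $w\geqslant0$, $w\not\equiv0$ and $\Delta w\leqslant cw$ for a constant $c\geqslant0$. Then $w>0$ in $\Om$, and $\partial_{\n}w<0$ at every zero of $w$ on $\partial\Om$ \cite[Lemma~3.4 and Theorem~3.5]{GT}.
\end{enumerate}

\begin{lemma}\label{lem:phase}
Every minimizing phase $\varphi$ belongs to $\mathcal C^\infty(\overline\Om)$. Either $\varphi\equiv0$, or $\gamma>0$ and $\varphi\equiv\frac\pi2$, or $\varphi$ is nonconstant and $0<\varphi<\frac\pi2$ in $\Om_\gamma$.
\end{lemma}

\begin{proof}
The first variation of \eqref{eq:F} shows that $u\coloneqq2\varphi$ is a weak solution of
\begin{equation}\label{eq:EL}
-\Delta u=\kappa^2\sin u\quad\text{in }\Om,\qquad
\begin{cases}
\partial_{\n}u=-\gamma^{-2}\sin u\quad\text{on }\partial\Om&\text{if }\gamma>0,\\
u=0\quad\text{on }\partial\Om&\text{if }\gamma=0.
\end{cases}
\end{equation}
Since $u$ is bounded, (A) and (B) show that $u\in H^k(\Om)$ implies $u\in H^{k+1}(\Om)$. By induction and Sobolev embedding, $u\in\mathcal C^\infty(\overline\Om)$.

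Let $w$ be $u$ or $\pi-u$. Then $w\geqslant0$ and $|\Delta w|=\kappa^2\sin w\leqslant\kappa^2w$. If $\gamma>0$, then $|\partial_{\n}w|=\gamma^{-2}\sin w$ vanishes at every zero of $w$ on $\partial\Om$. By (C), either $w\equiv0$ or $w>0$ in $\Om_\gamma$. Finally, the boundary condition excludes the constants in $(0,\pi)$, and also the constant $\pi$ if $\gamma=0$.
\end{proof}

\section{Structure and uniqueness of minimizers: \texorpdfstring{Proof of Theorem~\ref{thm:main}}{Proof of Theorem 1}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\m$ and $\mb$ be any two minimizers of $\Ekg$, possibly equal.

\smallskip
\noindent\textit{Step 1. One phase for two minimizers.}
Collect the horizontal and the vertical components into
\[
\bU\coloneqq\tfrac1{\sqrt2}(\m_\perp,\mb_\perp)\in H^1(\Om,\RR^4),\qquad
\bV\coloneqq\tfrac1{\sqrt2}(m_3,\bar m_3)\in H^1(\Om,\RR^2).
\]
Since $|\bU|^2+|\bV|^2=1$, we have
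\[
|\bU|=\sin\varphi,\qquad|\bV|=\cos\varphi,\qquad\text{where}\quad
\varphi\coloneqq2\arctan\frac{|\bU|}{1+|\bV|}\in\Bigl[0,\frac\pi2\Bigr].
\]
As a Lipschitz function of $(\bU,\bV)$, the angle $\varphi$ is in $H^1(\Om)$. If $\gamma=0$, its trace vanishes because that of $\bU$ does. Thus $\varphi\in X_\gamma$. From $|\nabla\varphi|^2=|\nabla|\bU||^2+|\nabla|\bV||^2$ and the definitions \eqref{eq:E} and \eqref{eq:F}, we get
\begin{equation}\label{eq:key}
\begin{split}
\frac{\Ekg(\m)+\Ekg(\mb)}2
&=\int_\Om\bigl(|\nabla\bU|^2+|\nabla\bV|^2\bigr)+\kappa^2\int_\Om|\bV|^2+\frac1{\gamma^2}\int_{\partial\Om}|\bU|^2\\
&=\Fkg(\varphi)+\int_\Om\bigl(|\nabla\bU|^2-|\nabla|\bU||^2\bigr)+\int_\Om\bigl(|\nabla\bV|^2-|\nabla|\bV||^2\bigr).
\end{split}
\end{equation}
The last two integrands are nonnegative. The left-hand side is $\min\Ekg$, which is at most $\inf_{X_\gamma}\Fkg$ by \eqref{eq:F}. Therefore both integrands vanish a.e., $\varphi$ is a minimizing phase, and $\min\Fkg=\min\Ekg$. Lemma~\ref{lem:phase} gives assertion i).

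\smallskip
\noindent\textit{Step 2. The phase determines both minimizers.}
Let $\bW$ be $\bU$ or $\bV$. By Lemma~\ref{lem:phase}, $|\bW|$ is smooth, and it is either identically zero or positive in $\Om$. In the second case $\bom\coloneqq\bW/|\bW|$ is in $H^1_{\mathrm{loc}}(\Om)$, and $\bom\cdot\partial_j\bom=0$ gives
\[
|\bW|^2|\nabla\bom|^2=|\nabla\bW|^2-|\nabla|\bW||^2=0 .
\]
As $\Om$ is connected, in both cases $\bW$ is a constant vector times $|\bW|$. Reading off the components of $\m$, we find constants $\ba\in\RR^2$ and $b\in\RR$ such that
\[
\m=(\ba\sin\varphi,\;b\cos\varphi),\qquad\text{and so}\qquad b^2+(|\ba|^2-b^2)\sin^2\varphi\equiv1 .
\]
If $\varphi$ is nonconstant, this forces $|\ba|=|b|=1$. If $\varphi\equiv0$ or $\varphi\equiv\frac\pi2$, then one of $\ba$, $b$ has modulus one, while the other multiplies zero and can be chosen of modulus one. Hence there is $\sigma\in\Oax$ with $\sigma(\e_1)=(\ba,0)$ and $\sigma(\e_3)=b\,\e_3$. The same reasoning for $\mb$ provides $\bar\sigma\in\Oax$, and
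\begin{equation}\label{eq:rep}
\m=\sigma\circ(\sin\varphi,0,\cos\varphi),\qquad\mb=\bar\sigma\circ(\sin\varphi,0,\cos\varphi).
\end{equation}

By \eqref{eq:rep}, $\varphi=\arccos|m_3|$ does not depend on $\mb$. Fixing $\m$ and letting $\mb$ range over all minimizers, we obtain ii), the converse inclusion being the invariance of $\Ekg$. Lastly, if $\psi$ is any minimizing phase, then $(\sin\psi,0,\cos\psi)$ minimizes $\Ekg$ because the two minima agree. By ii), $\cos\psi=\cos\varphi$, that is, $\psi=\varphi$.
\end{proof}

\section{Minimality of constant configurations: \texorpdfstring{Proof of Theorem~\ref{thm:const}}{Proof of Theorem 2}}\label{sec:const}

The estimates below are scalar forms of those in \cite[Section~2]{DMS}. Uniqueness lets us include the threshold values.

\begin{proof}[Proof of Theorem~\ref{thm:const}]
Let $\psi\in X_\gamma$. Since $|\nabla\psi|$ dominates both $|\nabla\sin\psi|$ and $|\nabla\cos\psi|$,
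\begin{align*}
\Fkg(\psi)-\Fkg(0)&\geqslant(\lambda_\gamma-\kappa^2)\int_\Om\sin^2\psi,\\
\Fkg(\psi)-\Fkg(\tfrac\pi2)&\geqslant(\mu_\kappa-\gamma^{-2})\int_{\partial\Om}\cos^2\psi\qquad(\gamma>0).
\end{align*}
So under the stated condition the corresponding constant is a minimizing phase, and it equals $\varphi_{\kappa,\gamma}$ by Theorem~\ref{thm:main}. Conversely, if $0$ or $\frac\pi2$ is a minimizing phase, then its second variation is nonnegative:
\[
\int_\Om|\nabla v|^2\pm\Bigl(\frac1{\gamma^2}\int_{\partial\Om}v^2-\kappa^2\int_\Om v^2\Bigr)\geqslant0\qquad\text{for all }v\in X_\gamma,
\]
with the upper sign for $0$ and the lower sign for $\frac\pi2$. This gives $\kappa^2\leqslant\lambda_\gamma$ and $\gamma^{-2}\leqslant\mu_\kappa$, respectively.
\end{proof}

\section{Comparison of solutions: \texorpdfstring{Proof of Theorem~\ref{thm:comp}}{Proof of Theorem 3}}\label{sec:comp}

As in \cite[Section~5]{DMS}, we test with the minimum and the maximum of the two phases. Uniqueness then orders them directly.

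\begin{proof}[Proof of Theorem~\ref{thm:comp}]
\textit{Step 1. Weak inequality.}
Write $\mathcal F_i\coloneqq\mathcal F_{\kappa_i,\gamma_i}$ and $d\coloneqq(\sin^2\varphi_1-\sin^2\varphi_2)^+$. We have $\varphi_1\wedge\varphi_2\in X_{\gamma_1}$, $\varphi_1\vee\varphi_2\in X_{\gamma_2}$, and
\begin{multline*}
\bigl[\mathcal F_1(\varphi_1\wedge\varphi_2)-\mathcal F_1(\varphi_1)\bigr]+\bigl[\mathcal F_2(\varphi_1\vee\varphi_2)-\mathcal F_2(\varphi_2)\bigr]\\
=(\kappa_1^2-\kappa_2^2)\int_\Om d+(\gamma_2^{-2}-\gamma_1^{-2})\int_{\partial\Om}d\leqslant0,
\end{multline*}
where the boundary term is absent if $\gamma_1=0$. Both brackets are nonnegative, so they vanish. By Theorem~\ref{thm:main}, $\varphi_1\wedge\varphi_2=\varphi_1$, that is, $\varphi_1\leqslant\varphi_2$.

\smallskip
\noindent\textit{Step 2. Strict inequality.}
Let $u_i\coloneqq2\varphi_i$ and $w\coloneqq u_2-u_1\geqslant0$. By \eqref{eq:EL},
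\[
\Delta w\leqslant\kappa_1^2(\sin u_1-\sin u_2)\leqslant\kappa_1^2w .
\]
If $\gamma_2>0$, then $\partial_{\n}w\geqslant0$ at every zero of $w$ on $\partial\Om$. Indeed, at such a point $\partial_{\n}w$ equals $(\gamma_1^{-2}-\gamma_2^{-2})\sin u_1$ if $\gamma_1>0$, and it equals $-\partial_{\n}u_1$, with $u_1$ at its minimum, if $\gamma_1=0$. By (C), either $w>0$ in $\Om_{\gamma_2}$ or $w\equiv0$.

Suppose that $w\equiv0$ and that $u_1=u_2$ is neither identically $0$ nor identically $\pi$. Then $\sin u_2>0$ in $\Om_{\gamma_2}$, so the interior equations give $\kappa_1=\kappa_2$. Hence $\gamma_1<\gamma_2$ and $\sin u_2>0$ on $\partial\Om$. The two boundary conditions in \eqref{eq:EL} are then incompatible, a contradiction.
\end{proof}

\section{Radial symmetry in a ball: \texorpdfstring{Proof of Theorem~\ref{thm:ball}}{Proof of Theorem 4}}\label{sec:ball}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
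Let $\varphi\coloneqq\varphi_{\kappa,\gamma}$. For every $Q\in O(N)$ the function $\varphi\circ Q$ is a minimizing phase, so it equals $\varphi$. Thus $\varphi(x)=\frac12u(|x|)$, where $u(r)\coloneqq2\varphi(r,0,\dots,0)$ is smooth and even on $[-R,R]$. In particular $u'(0)=0$, and \eqref{eq:EL} becomes \eqref{eq:ode} together with the stated condition at $r=R$. Integrating \eqref{eq:ode}, we obtain
\[
r^{N-1}u'(r)=-\kappa^2\int_0^r s^{N-1}\sin u(s)\,\mathrm ds\leqslant0 ,
\]
so $u$ is non-increasing.
\end{proof}

\end{document}
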